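\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fpub}{\mathcal{F}_{\mathsf{pub}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ded}{\mathrel{\rhd}}
\newcommand{\qded}{\bowtie}
\newcommand{\nf}{\mathord{\downarrow}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\cst}[1]{\mathsf{#1}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dec}{\mathsf{dec}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Init}{Init}
\DeclareMathOperator{\Ctx}{Ctx}

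\title{YAPA: A short correctness proof using canonical recipes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In symbolic models of security protocols, what an eavesdropper learns is
measured by deducibility and static equivalence. The procedure YAPA of Baudet,
Cortier and Delaune addresses both relations, for any convergent rewrite
system, by saturating a set of deduction facts and equations. Their main
theorem says that a saturated state describes exactly the deducible terms and
the equalities that the attacker can observe.

We give a short, self-contained proof of this theorem in its full generality.
From the saturated state we define a map that sends terms back to recipes.
Modulo the computed equations, this map commutes with public symbols and is
invariant under normalization. Both completeness statements follow at once.
\end{abstract}

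\section{Introduction}
\label{sec:intro}

An attacker who has recorded some messages can apply public operations to them
and compare the results. A description of such a computation is called a
\emph{recipe}. A term is \emph{deducible} if some recipe produces it, and two
lists of messages are \emph{statically equivalent} if the same pairs of recipes
produce equal results on both~\cite{AF01}. Equality is taken modulo an
equational theory that models the cryptographic primitives. There are
infinitely many recipes, so a decision procedure needs a finite summary of their
behavior, and a proof that the summary misses nothing.

\medskip

Abadi and Cortier~\cite{AC06} showed that both relations are undecidable in
general and gave conditions under which a finite summary exists. Baudet,
Cortier and Delaune~\cite{BCD} then designed one saturation procedure,
implemented in the tool YAPA, that accepts every convergent rewrite system. They
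proved that its output is sound and complete whenever a saturated state is
reached. A related procedure, with different rules, underlies the tool
KiSs~\cite{CDK12}. More recently, Bunch et al.~\cite{BDEMR26} showed that
contracting convergent systems meet the non-failure criterion of YAPA.

To our knowledge, the original argument is still the only published proof of the
soundness and completeness theorem of~\cite{BCD}. Its difficult half is
completeness, which rests on four lemmas. They show how to put a syntactically
deducible subterm into the frame, how to prove two syntactic recipes of one term
equal, how to superpose an arbitrary recipe with a rewrite rule, and finally how
to lift a rewrite step to an arbitrary recipe.

\paragraph*{Our Contributions}
We prove the same theorem, for the same rules, without ever comparing two
arbitrary recipes or superposing a recipe with a rule. Given a saturated state
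$(\Phi,\Psi)$, we define a partial map $\rho$ from terms to recipes: \emph{on
subterms of the frame $\Phi$, look the recipe up; on other terms, recurse.} The
order of these two instructions matters. It ensures by definition that a subterm
of the frame on which $\rho$ is defined is recorded in the frame, and this is
what the premises of the saturation rules ask for. A single application of one
rule then shows that $\rho$ commutes with a public symbol modulo~$\Psi$. On a
redex, the recursion defining $\rho$ spells out an instance of the other rule.
We obtain, for every recipe $M$ over the initial frame~$\varphi$,
\[
\Psi \models M \qded \rho\bigl((M\varphi)\nf\bigr),
\]
and this identity contains both completeness statements.

Several ingredients are borrowed. The procedure, the theorem, the soundness
argument and the appeal to termination of rewriting come from~\cite{BCD}. Fixing
a recipe for each element of a saturated set goes back to~\cite{AC06}, and the
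discipline of one recipe per term also appears in the uniform solutions of
DeepSec~\cite{CKR24}. Proving completeness by inverting evaluation is the
pattern of normalization by evaluation~\cite{BS91}. Checking compatibility with
function symbols only on a finite subterm-closed set is familiar from congruence
closure~\cite{NO80}. What we contribute is the choice of $\rho$ and the proof
that results from it.

\paragraph*{Outline}
Sections~\ref{sec:prelim} and~\ref{sec:problem} fix the setting.
Section~\ref{sec:rules} recalls the procedure and states the theorem. The whole
proof is in Section~\ref{sec:proof}; it uses no lemma from~\cite{BCD}.
Section~\ref{sec:conclu} compares it with the original one.

\section{Preliminaries}
\label{sec:prelim}

Up to notation, the definitions in Sections~\ref{sec:prelim}--\ref{sec:rules}
are those of~\cite{BCD}.

\subsection{Term algebra}

Fix a signature $\F$, a subset $\Fpub$ of \emph{public} symbols containing a
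constant~$\cst a$, a set $\X$ of variables, and a set $\W$ of extra constants,
the \emph{parameters}. Symbols of $\F$ outside $\Fpub$ are \emph{private}. The
terms built from a set $A$ with symbols of $\F'\subseteq\F$ form the set
$\F'[A]$. Elements of $\F[\X]$ are \emph{plain terms}, and elements of
$\Fpub[\W\cup\X]$ are \emph{recipes}. We write $\var(\cdot)$ and $\st(\cdot)$
for the variables and the subterms of a term or of a collection of terms. A term
without variables is \emph{ground}.

A \emph{context} $C$ is built from public symbols and holes
$\square_1,\dots,\square_k$, each of which may occur any number of times.
Filling every $\square_i$ with $T_i$ gives $C[T_1,\dots,T_k]$. We abbreviate
tuples by bars and apply maps to them componentwise: for instance,
$\bar z\theta$ stands for $z_1\theta,\dots,z_q\theta$.

\subsection{Rewriting and equational theories}

Throughout, $\R$ is a finite set of rules $l\to r$ between plain terms, with
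$\var(r)\subseteq\var(l)$. Its rewrite relation $\to$ on $\F[\W\cup\X]$ is
assumed \emph{convergent}, that is, terminating and confluent. The equational
theory $=_\E$ is the equivalence generated by $\to$; it is a congruence and is
stable under substitution. Each term $T$ rewrites to a unique \emph{reduced}
(irreducible) term $T\nf$, and $T=_\E U$ holds exactly when $T\nf=U\nf$. By
termination no left-hand side is a variable, so variables are reduced.

\section{Deducibility and static equivalence}
\label{sec:problem}

\subsection{Deducibility, recipes}

A \emph{deduction fact} $M\ded t$ pairs a recipe $M$ with a plain term~$t$. A
finite set $\Phi$ of facts with both sides ground is a \emph{frame}, and
$\im(\Phi)$ is the set of its right-hand sides. The frame is \emph{one-to-one}
if no two of its facts have the same right-hand side.

\begin{definition}[Syntactic deducibility]
For a set $\phi$ of facts, $M\ded_\phi t$ means that $M=C[M_1,\dots,M_k]$ and
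$t=C[t_1,\dots,t_k]$ for some context $C$ and some facts $M_i\ded t_i$
of~$\phi$. We write $\phi\vdash t$ if this holds for some~$M$.
\end{definition}

The recorded messages are given by an \emph{initial frame}
$\varphi=\{w_1\ded t_1,\dots,w_\ell\ded t_\ell\}$, where the $w_i$ are distinct
parameters, forming the set $\dom(\varphi)$. Replacing each $w_i$ by $t_i$ in a
recipe $M$ gives its value $M\varphi$. A ground plain term $t$ is
\emph{deducible} from $\varphi$ if $M\varphi=_\E t$ for some
$M\in\Fpub[\dom(\varphi)]$.

\subsection{Static equivalence, equations}

Initial frames $\varphi$ and $\varphi'$ with a common domain are
\emph{statically equivalent} if, for all $M,N\in\Fpub[\dom(\varphi)]$, the
conditions $M\varphi=_\E N\varphi$ and $M\varphi'=_\E N\varphi'$ are equivalent.

An \emph{equation} is a formula $\forall\bar z.\,M\qded N$, where $M$ and $N$
are recipes whose variables are among~$\bar z$. For a set $\Psi$ of equations,
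$\Psi\models M\qded N$ denotes first-order consequence, with $\qded$ subject to
the equality axioms for $\Fpub$ and with the variables of $M$ and $N$ read
universally. In particular, this relation between $M$ and $N$ is a congruence on
recipes, and it contains every instance of an equation of~$\Psi$.

\section{Main procedure}
\label{sec:rules}

\subsection{Decompositions of rewrite rules}

A decomposition separates the part of a left-hand side that the attacker builds
from the parts that are plugged into it.

\begin{definition}[Decomposition]
A \emph{decomposition} of a rule $l\to r$ is an expression
\[
l=D[l_1,\dots,l_n,\,y_1,\dots,y_p,\,z_1,\dots,z_q]\qquad(n,p,q\ge0)
\]
in which the context $D$ uses all its holes and the arguments are pairwise
distinct. The $l_i$ are non-variable terms, the $y_j$ are variables in
$\var(\bar l)$, and the $z_k$ are variables outside $\var(\bar l)$. The order
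within each of the three groups is immaterial. The decomposition is
\emph{proper} unless $D$ is a single hole.
\end{definition}

\subsection{Transformation rules}

A \emph{state} is either $\bot$ (failure) or a pair $(\Phi,\Psi)$, where $\Phi$
is a one-to-one frame with reduced right-hand sides and $\Psi$ is a finite set
of equations. The state $\Init(\varphi)$ is built from $(\emptyset,\emptyset)$
by treating the facts $w\ded t$ of $\varphi$ in turn. If a fact $w'\ded t\nf$ is
already present, the equation $w\qded w'$ is added. If not, the fact
$w\ded t\nf$ is added.

The rules depend on a function $\Ctx$, which takes a finite set $\phi$ of facts
and a plain term $t$ and returns a recipe or~$\bot$. It is arbitrary, subject to
two conditions:
\begin{itemize}
\item[(a)] $\Ctx(\phi,t)\ne\bot$ whenever $\phi\vdash t\nf$;
\item[(b)] when $\Ctx(\phi,t)$ is a recipe $M$, some term $s$ satisfies
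  $t\to^* s$ and $M\ded_\phi s$.
\end{itemize}
A step $\Longrightarrow$ from $(\Phi,\Psi)$ applies one of the following rules.

\paragraph*{Rule A}
Take a proper decomposition $l=D[\bar l,\bar y,\bar z]$ of a rule $l\to r$
of~$\R$, facts $M_i\ded t_i$ of $\Phi$ ($1\le i\le n+p$), and a substitution
$\sigma$ of domain $\var(\bar l)$ such that $(\bar l,\bar y)\sigma=\bar t$. Put
$\Phi^+=\Phi\cup\{z_1\ded z_1,\dots,z_q\ded z_q\}$.
\begin{description}
\item[A.1] If $\Ctx(\Phi^+,r\sigma)$ is a recipe $M$, add
  $\forall\bar z.\,D[\bar M,\bar z]\qded M$ to $\Psi$.
\item[A.2] If it is $\bot$ and $(r\sigma)\nf$ is ground, put
  $M_0=D[\bar M,\cst a,\dots,\cst a]$, add $M_0\ded(r\sigma)\nf$ to $\Phi$, and
  add $\forall\bar z.\,D[\bar M,\bar z]\qded M_0$ to $\Psi$.
\item[A.3] In the remaining case, move to $\bot$.
\end{description}

\paragraph*{Rule B}
Take $f\in\Fpub$ of arity $n\ge0$ and facts $M_i\ded t_i$ of $\Phi$
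($1\le i\le n$) such that $f(\bar t)\in\st(\im(\Phi))$.
\begin{description}
\item[B.1] If $\Phi$ contains a fact $M\ded f(\bar t)$, add $f(\bar M)\qded M$
  to $\Psi$.
\item[B.2] If not, add $f(\bar M)\ded f(\bar t)$ to $\Phi$.
\end{description}

The term that \textbf{A.2} or \textbf{B.2} adds to the frame is reduced and lies
outside $\im(\Phi)$; for \textbf{A.2} the latter follows from~(a). Thus the
rules take states to states, and these two cases always change the state.

\subsection{Main theorem}

A state other than $\bot$ is \emph{saturated} if every step leaves it unchanged.

\begin{example}
\label{ex:saturation}
Let $\R=\{\dec(\enc(x,y),y)\to x\}$ and
$\varphi=\{\w_1\ded\enc(\cst s,\cst k),\ \w_2\ded\cst k\}$, where only $\cst s$
and $\cst k$ are private. The rule has two proper decompositions, with contexts
$\dec(\square_1,\square_2)$ and $\dec(\enc(\square_1,\square_2),\square_2)$. With
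the first, \textbf{A.2} adds $\dec(\w_1,\w_2)\ded\cst s$ and a trivial equation.
With the second, \textbf{A.1} adds $\forall x,y.\,\dec(\enc(x,y),y)\qded x$.
Then \textbf{B.1} adds $\enc(\dec(\w_1,\w_2),\w_2)\qded\w_1$, and the state is
saturated.
\end{example}

\begin{theorem}[soundness and completeness~\cite{BCD}]
\label{theo:main}
Suppose that $\varphi$ is an initial frame, that
$\Init(\varphi)\Longrightarrow^*(\Phi,\Psi)$, and that $(\Phi,\Psi)$ is
saturated.
\begin{enumerate}
\item If $M\in\Fpub[\dom(\varphi)]$ and $t$ is a ground plain term, then
\[
M\varphi=_\E t\quad\Longleftrightarrow\quad
\Psi\models M\qded N\text{ and }N\ded_\Phi t\nf\text{ for some recipe }N.
\]
\item If $M,N\in\Fpub[\dom(\varphi)\cup\X]$, then
\[
M\varphi=_\E N\varphi\quad\Longleftrightarrow\quad\Psi\models M\qded N.
\]
\end{enumerate}
\end{theorem}

The algorithms of~\cite{BCD} are derived from this theorem. Deducibility of $t$
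is decided by testing $\Phi\vdash t\nf$. Static equivalence is decided by
saturating both frames and testing the equations of each on the other.

\section{Soundness and completeness of the saturation}
\label{sec:proof}

Fix $\varphi$ and $(\Phi,\Psi)$ as in Theorem~\ref{theo:main}, and write
$M\equiv N$ for $\Psi\models M\qded N$.

\subsection{Soundness}

\begin{lemma}[soundness]
\label{lem:sound}
If $M\ded_\Phi t$ then $M\varphi=_\E t$. If $M\equiv N$ then
$M\varphi=_\E N\varphi$.
\end{lemma}

\begin{proof}
Call a fact $M\ded t$ \emph{valid} if $M\varphi=_\E t$, and an equation
$\forall\bar z.\,M\qded N$ \emph{valid} if $M\varphi=_\E N\varphi$. Facts
$z\ded z$ are valid, and applying a context to valid facts gives a valid fact.
Everything in $\Init(\varphi)$ is valid, and each step preserves this property:
\begin{itemize}
\item In rule \textbf{B} we have $f(\bar M)\varphi=_\E f(\bar t)$, which settles
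both cases.
\item In rule \textbf{A} we have
$D[\bar M,\bar z]\varphi=_\E l\sigma=_\E(r\sigma)\nf$. For \textbf{A.1},
condition~(b) gives $M\varphi=_\E s=_\E(r\sigma)\nf$. For \textbf{A.2},
substituting $\cst a$ for the variables $\bar z$ leaves the ground term
$(r\sigma)\nf$ unchanged, so $M_0\varphi=_\E(r\sigma)\nf$.
\end{itemize}
Hence everything in $(\Phi,\Psi)$ is valid, and the first claim follows. For the
second, consider the algebra of terms modulo $=_\E$, with each parameter $w$
interpreted by $w\varphi$ and $\qded$ by equality. It is a model of $\Psi$,
because $=_\E$ is stable under substitution. It therefore satisfies every
consequence $M\qded N$ of~$\Psi$, which gives $M\varphi=_\E N\varphi$.
\end{proof}

\subsection{Completeness}

Cases \textbf{A.2}, \textbf{A.3} and \textbf{B.2} always change the state. So
saturation tells us the following: \emph{whenever the premises of rule
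\textbf{A} or \textbf{B} hold, case \textbf{A.1} or \textbf{B.1} applies, and
its equation is already in~$\Psi$.} Put $K=\im(\Phi)$, a set of ground reduced
terms.

\begin{definition}[Canonical recipe]
\label{def:rho}
A set $\Delta$ of plain terms, and a recipe $\rho(t)$ for each $t\in\Delta$, are
defined inductively by three clauses.
\begin{itemize}
\item[(i)] Each variable $x$ is in $\Delta$, and $\rho(x)=x$.
\item[(ii)] If $(M\ded t)\in\Phi$, then $t\in\Delta$ and $\rho(t)=M$.
\item[(iii)] If $f\in\Fpub$, $t_1,\dots,t_n\in\Delta$ and
  $f(\bar t)\notin\st(K)$, then $f(\bar t)\in\Delta$ and
  $\rho(f(\bar t))=f(\rho(\bar t))$.
\end{itemize}
\end{definition}

The clauses concern disjoint sets of terms and $\Phi$ is one-to-one, so $\rho$
is well defined. A ground term $t\in\Delta$ is obtained from (ii) and (iii)
alone, so it satisfies $\rho(t)\ded_\Phi t$. Only clause (ii) can produce an
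element of $\st(K)$, so
\begin{equation}
\label{eq:lookup}
\Delta\cap\st(K)=K.
\end{equation}
We need one lemma for each rule.

\begin{lemma}[public symbols]
\label{lem:hom}
For every context $C$ and all $t_1,\dots,t_n\in\Delta$, we have
$C[\bar t]\in\Delta$ and $\rho(C[\bar t])\equiv C[\rho(\bar t)]$.
\end{lemma}

\begin{proof}
Since $\equiv$ is a congruence, it suffices to treat a single public symbol~$f$.
If $f(\bar t)\notin\st(K)$, use clause~(iii). Otherwise every $t_i$ lies in
$\Delta\cap\st(K)=K$, so the facts $\rho(t_i)\ded t_i$ meet the premises of
rule~\textbf{B}. By saturation, $f(\bar t)\in K$ and $\Psi$ contains
$f(\rho(\bar t))\qded\rho(f(\bar t))$.
\end{proof}

\begin{lemma}[normalization]
\label{lem:norm}
For every $t\in\Delta$, we have $t\nf\in\Delta$ and $\rho(t)\equiv\rho(t\nf)$.
\end{lemma}

\begin{proof}
As $\R$ is convergent, it suffices to find, for each reducible $t\in\Delta$, a
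term $t'\in\Delta$ with $t\to^+t'$ and $\rho(t)\equiv\rho(t')$. We use induction
on the size of~$t$. Being reducible, $t$ is neither a variable nor in $K$, so it
comes from clause~(iii). If one of its arguments is reducible, apply the
induction hypothesis to that argument and conclude by Lemma~\ref{lem:hom}.
Otherwise $t=l\theta$ for a rule $l\to r$ and a substitution~$\theta$.

Descend in $l$ from the root, stopping at a subterm $u$ as soon as $u$ is a
variable or $u\theta\in K$. Every subterm $u$ reached satisfies
$u\theta\in\Delta$. Indeed, this holds at the root; and if it holds at a subterm
$u$ where we do not stop, then $u\theta$ comes from clause~(iii), so
$u=f(\bar u)$ with $f$ public and all $u_i\theta\in\Delta$. The symbols crossed
are thus public, and listing the distinct subterms at which we stop gives a
decomposition
\[
l=D[\bar l,\bar y,\bar z].
\]
It is proper, because $l$ is not a variable and $l\theta\notin K$. Each
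$l_i\theta$ is in $K$ by the stopping condition. Each $y_j\theta$ is in $\Delta$
and is a subterm of some $l_i\theta$, so it is in $K$ by~\eqref{eq:lookup}.

The premises of rule \textbf{A} therefore hold, with
$\bar M=(\rho(\bar l\theta),\rho(\bar y\theta))$ and with $\sigma$ the
restriction of $\theta$ to $\var(\bar l)$. By saturation and condition~(b),
there are a context $C$ and terms $s_1,\dots,s_k\in K$ such that
\[
r\sigma\to^*C[\bar s,\bar z]
\qquad\text{and}\qquad
\bigl(\forall\bar z.\ D[\bar M,\bar z]\qded C[\rho(\bar s),\bar z]\bigr)\in\Psi.
\]
Put $t'=C[\bar s,\bar z\theta]$. The values of $\sigma$ and the $s_i$ are
ground, so $t\to r\theta=r\sigma\theta\to^*t'$. By Lemma~\ref{lem:hom} we have
$t'\in\Delta$ and
\[
\rho(t)\;\equiv\;D[\bar M,\rho(\bar z\theta)]
\;\equiv\;C[\rho(\bar s),\rho(\bar z\theta)]\;\equiv\;\rho(t'),
\]
where the middle step is an instance of the equation above.
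\end{proof}

\begin{example}
In Example~\ref{ex:saturation}, the recipe $\rho(\enc(\cst s,\cst k))=\w_1$ is
looked up, whereas $\rho(\enc(\cst k,\cst s))=\enc(\w_2,\dec(\w_1,\w_2))$ is
built by clause~(iii). Accordingly, the descent selects the first decomposition
for the redex $\dec(\enc(\cst s,\cst k),\cst k)$ and the second for
$\dec(\enc(\cst k,\cst s),\cst s)$.
\end{example}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Both implications from right to left follow from Lemma~\ref{lem:sound}. For the
converses, we show that every $M\in\Fpub[\dom(\varphi)\cup\X]$ satisfies
\begin{equation}
\label{eq:main}
(M\varphi)\nf\in\Delta
\qquad\text{and}\qquad
M\equiv\rho\bigl((M\varphi)\nf\bigr).
\end{equation}
For a variable this is clause~(i). For a parameter $w\in\dom(\varphi)$, the
state $\Init(\varphi)$ contains a fact $w'\ded(w\varphi)\nf$, together with the
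equation $w\qded w'$ unless $w'=w$. Facts and equations are never removed, so
clause~(ii) gives~\eqref{eq:main}. In general, write $M=C[\bar v]$, where the
$v_i$ are variables and parameters, and put $t_i=(v_i\varphi)\nf$. Then
$C[\bar t]\nf=(M\varphi)\nf$. By Lemmas~\ref{lem:hom} and~\ref{lem:norm}, this
term is in $\Delta$ and
\[
M\;\equiv\;C[\rho(\bar t)]\;\equiv\;\rho(C[\bar t])
\;\equiv\;\rho\bigl((M\varphi)\nf\bigr).
\]

\noindent(1) If $M\varphi=_\E t$ with $t$ ground, then $t\nf=(M\varphi)\nf$ is a
ground term of~$\Delta$. The recipe $N=\rho(t\nf)$ satisfies $N\ded_\Phi t\nf$,
and $M\equiv N$ by~\eqref{eq:main}.

\smallskip
\noindent(2) If $M\varphi=_\E N\varphi$, then
$M\equiv\rho((M\varphi)\nf)=\rho((N\varphi)\nf)\equiv N$ by~\eqref{eq:main}.
\end{proof}

\section{Conclusion}
\label{sec:conclu}

A saturated state provides an explicit inverse, modulo its equations, to the
evaluation of recipes. This proves the correctness of YAPA for every convergent
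system, every admissible function $\Ctx$ and every reachable saturated state.

\paragraph*{Comparison with the original proof}
Of the four completeness lemmas of~\cite{BCD}, the first two (\emph{syntactic
deduction} and \emph{syntactic equations}) are proved by an induction on a
context and an induction on a pair of contexts. These inductions are still
needed if one merely specializes the lemmas to a saturated state. Here their
work is done by~\eqref{eq:lookup}, which holds by definition, and by the
one-symbol check of Lemma~\ref{lem:hom}.

The third (\emph{decomposition of a context reduction}) constructs a largest
common context of a recipe and a left-hand side, and chooses among the
subrecipes found at repeated arguments. The fourth (\emph{context reduction})
uses the first two to reconcile these choices with the given recipe and with the
frame, and then treats the three cases of rule~\textbf{A}. In
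Lemma~\ref{lem:norm} the decomposition is read from the term alone. Since $\rho$
is a function, repeated arguments receive the same recipe, so non-linear rules
need no special treatment and there is nothing to reconcile.

Finally, the original proof derives item~2 from item~1, leaving the passage from
ground to non-ground recipes implicit. Identity~\eqref{eq:main} covers both
directly.

\paragraph*{Scope}
The lemmas of~\cite{BCD} also apply to unsaturated states, and are used again
there in the criteria for non-failure and termination. Those criteria concern
the separate question of whether a saturated state is reached, and we have not
reproved them.

\end{document}
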